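# A short proof of the $L^\infty_tL^d_x$ regularity criterion for the Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a Leray–Hopf solution bounded in $L^d(\mathbb R^d)$, $d\ge3$, is smooth and unique. It rests on two explicit computations: a weighted energy inequality and one Carleman inequality. We quote no $\varepsilon$-regularity, backward uniqueness, unique continuation or analyticity theorem, and we use neither suitable weak solutions nor profile decompositions.

## 1. Introduction

Consider the Navier–Stokes equations in $\mathbb R^d$:

$$\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0. \tag{1}$$

A *Leray–Hopf solution* with datum $a\in L^2$ is a weak solution $u\in L^\infty_tL^2_x$ that is weakly continuous in $L^2$, tends to $a$ in $L^2$ as $t\to0$, and satisfies

$$\|u(t)\|_2^2+2\int_0^t\|\nabla u\|_2^2\,ds\le\|a\|_2^2\quad\text{for all }t.$$

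**Theorem.** *Let $d\ge3$ and $0<T\le\infty$. Let $u$ be a Leray–Hopf solution on $\mathbb R^d\times(0,T)$ with $\|u\|_{L^\infty(0,T;L^d)}\le K$. Then $u\in L^{d+2}(\mathbb R^d\times(0,T))$, $u$ is smooth in $\mathbb R^d\times(0,T)$, and $u$ is the only Leray–Hopf solution with its datum. Moreover, for a constant $F=F(d,K)$,*

$$\|u(t)\|_\infty\le F\,t^{-1/2},\qquad 0<t<T. \tag{2}$$

This contains both main results of Dong and Du [4]: regularity for finite $T$, and decay of $\|u(t)\|_\infty$ for $T=\infty$.

### Previous proofs

The case $d=3$ is due to Escauriaza, Seregin and Šverák [7]. Dong and Du [4] extended it to all $d\ge3$. Dong and Wang [5] pointed out a gap in [4, Lemma 3.2] and gave a complete proof for $d\ge4$, together with boundary versions. These proofs pass to a blow-up limit among suitable weak solutions. They have three substantial ingredients:

- **(A)** an $\varepsilon$-regularity theorem in the style of [3], proved by iteration over scales with local decompositions of the pressure;
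- **(B)** backward uniqueness in a half-space, proved in [7] with two Carleman inequalities;
- **(C)** a separate theorem, either unique continuation or spatial analyticity, to carry the vanishing of the vorticity into the interior.

Kenig and Koch [13], in $\dot H^{1/2}$, and Gallagher, Koch and Planchon [8], in $L^3$, developed an approach through profile decompositions. Its rigidity step still uses (A)–(C). Wu and Zhang [20] proved (B), even for variable coefficients, from one Carleman inequality followed by a unique continuation theorem.

The strongest forms of (2) known to me are due to Tao [19] for $d=3$ and Palasek [16] for $d\ge4$. By considerably longer arguments they obtain $F$ as a triple and a quadruple exponential of a power of $K$, respectively.

### What is new

The theorem is known, and our argument gives no explicit $F$. The contribution is the proof, which is the same in every dimension and simplifies each of the three ingredients.

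1. **(A) becomes one differential inequality.** We test the energy identity against the backward heat flow of $|x|^{-\alpha}$, with $\alpha$ slightly above $d-1$. There is no iteration over scales and no decomposition of the pressure. The resulting criterion involves a single time slice, so we never construct a limiting weak solution.
2. **(B) becomes one exact computation.** For the weight $\exp\big(\lambda x_1t^{-1}\log(1/t)-|x|^2/(8t)\big)$, the required positivity is the identity (12) below. No preliminary decay estimate or unique continuation theorem is needed.
3. **(C) is removed.** We apply (B) in a moving half-space. The motion only adds a bounded drift.

Several ideas are borrowed. The overall strategy of rescaling and applying backward uniqueness to the vorticity is that of [7]. Backward caloric test functions go back to Scheffer and to [3], where power weights also appear. Local regularity criteria in terms of initial data appear for $d=3$ in [10, 11]. The general form of our Carleman weight, and its use on the interval $[\frac12,1]$, follow [20]. Time-dependent translations are a familiar device in Carleman estimates; see [6]. Counting annuli at the final time is an idea of [19].

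## 2. Conventions and classical tools

A *classical solution* on a compact interval $I$ is a solution of (1) with $u\in C^\infty(I;H^m)$ for all $m$ and $p=\mathcal R_i\mathcal R_j(u_iu_j)$. Here $\mathcal R_i$ are the Riesz transforms, and repeated indices are summed. We call it a *$K$-solution* if $\|u(t)\|_d\le K$ on $I$. This class is invariant under translations and under the rescaling $u\mapsto ru(rx,r^2t)$.

Constants $C$ depend only on $d$ and $K$ unless indicated otherwise. We write $B_r=B(0,r)$.

We use Sobolev embeddings, interior estimates for the Laplacian, and the product inequality $\|f\otimes f\|_{H^m}\le C_m\|f\|_\infty\|f\|_{H^m}$ for real $m\ge0$ [1, Ch. 2]. We also use the following four classical facts.

**(T1) Stein's inequality** [18]. The Riesz transforms are bounded on $L^q(|x|^{-\beta}dx)$ for $1<q<\infty$ and $0\le\beta<d$.

**(T2) Duhamel's formula** [14, Ch. 11]. With $\mathbb P$ the Leray projection, classical solutions satisfy

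$$u(t)=e^{(t-t_0)\Delta}u(t_0)-\int_{t_0}^te^{(t-s)\Delta}\mathbb P\operatorname{div}(u\otimes u)(s)\,ds.$$

The kernel $\mathcal O$ of $e^{\tau\Delta}\mathbb P\operatorname{div}$ obeys $|\nabla^j\mathcal O(x,\tau)|\le C_j(|x|^2+\tau)^{-(d+1+j)/2}$ for $j\ge0$.

**(T3) Local existence** [9, 12, 14]. A divergence-free $a\in L^2\cap L^d$ generates a solution $U$ on a maximal interval $[0,T^*)$, with $T^*>0$. For $0<t_0<t_1<T^*$, it is Leray–Hopf on $[0,t_1]$, belongs to $L^{d+2}(\mathbb R^d\times(0,t_1))$, and is classical on $[t_0,t_1]$. If $T^*<\infty$, then $\|U(t)\|_\infty$ is unbounded as $t\uparrow T^*$.

**(T4) Prodi–Serrin uniqueness** ([2]; see [15] for all dimensions). Two Leray–Hopf solutions with the same datum coincide on $[0,t_1]$ if one of them belongs to $L^{d+2}(\mathbb R^d\times(0,t_1))$.

Facts (T3) and (T4) enter only in Section 6, to pass from classical to weak solutions.

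## 3. Smallness at one time gives a pointwise bound

**Lemma 1.** *There are $\varepsilon>0$ and $N\ge1$, depending only on $d$ and $K$, such that every $K$-solution on $[-1,0]$ has the following properties.*

*(a) For some $s\in[-1,-\frac14]$, we have $\int|\nabla u(x,s)|^2(1+|x|)^{-d}\,dx\le C$.*

*(b) If $\|u(-1)\|_{L^2(B_N)}\le\varepsilon$, then $|u(0,0)|\le1$.*

**Proof.** *The weight.* Write $\tau=-t\in(0,1]$ and $\rho=(|x|^2+\tau)^{1/2}$. For fixed $0<\beta<d$,

$$C^{-1}\rho^{-\beta}\le e^{\tau\Delta}|x|^{-\beta}\le C\rho^{-\beta},\qquad \big|\nabla e^{\tau\Delta}|x|^{-\beta}\big|\le C\rho^{-\beta-1}. \tag{3}$$

By scaling it suffices to check this for $\tau=1$. For the lower bound, restrict the convolution to the unit ball around $x$. For the upper bounds, write $|x|^{-\beta}$ as a compactly supported integrable function plus a smooth function $h$ with $|\nabla^jh|\le C(1+|x|)^{-\beta-j}$ for $j=0,1$. Then convolve each part with the Gaussian.

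Apply (T1) with $q=3/2$ and the translated weight $|x-y|^{-\beta}$, and average in $y$ against the heat kernel at time $\tau$. By (3),

$$\int|p|^{3/2}\rho^{-\beta}\,dx\le C\int|u|^3\rho^{-\beta}\,dx. \tag{4}$$

Now fix

$$\alpha=d-1+\frac1{2d},\qquad \sigma=\alpha+\frac\alpha d<d,\qquad \Phi=e^{\tau\Delta}|x|^{-\alpha},$$

and put

$$Y(t)=\int|u|^2\Phi\,dx,\qquad D(t)=\int|\nabla u|^2\Phi\,dx.$$

Since $0<1-\alpha/d<1/d$, (3) gives $|\nabla\Phi|\le C\tau^{-1/(2d)}\rho^{-\sigma}$.

*The differential inequality.* Integrate the identity

$$(\partial_t-\Delta)|u|^2+2|\nabla u|^2=-\operatorname{div}\big((|u|^2+2p)u\big)$$

against $\Phi$, which solves $\partial_t\Phi+\Delta\Phi=0$. By Hölder's inequality and (4) with $\beta=\sigma$,

$$Y'+2D=\int(|u|^2+2p)\,u\cdot\nabla\Phi\,dx\le C\tau^{-\frac1{2d}}\int|u|^3\rho^{-\sigma}\,dx. \tag{5}$$

Let $f=\rho^{-\alpha/2}u$. Then $\|f\|_2^2\le CY$ and $\|\nabla f\|_2^2\le C(D+Y/\tau)$. Also

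$$|u|^3\rho^{-\sigma}=|u|^{1-\frac2d}\,|f|^{\frac4d}\,|f|^{2-\frac2d},\qquad \frac{d-2}{d^2}+\frac2d+\frac{(d-1)(d-2)}{d^2}=1.$$

Hölder's and Sobolev's inequalities therefore give

$$\int|u|^3\rho^{-\sigma}\,dx\le\|u\|_d^{1-\frac2d}\,\|f\|_2^{\frac4d}\,\|f\|_{\frac{2d}{d-2}}^{2-\frac2d}\le CY^{\frac2d}\Big(D+\frac Y\tau\Big)^{1-\frac1d}.$$

By Young's inequality, the right side of (5) is at most

$$D+C\tau^{-\frac12}Y^2+C\tau^{-1+\frac1{2d}}Y^{1+\frac1d}.$$

Thus

$$Y'+D\le C\,\tau^{-1+\frac1{2d}}\big(Y^2+Y^{1+\frac1d}\big). \tag{6}$$

The right side is superlinear in $Y$, and its coefficient is integrable in time.

Finally, for any $N\ge1$, Hölder's inequality gives the tail bound

$$\int_{|x|>N}|u|^2\Phi\,dx\le CK^2N^{d-2-\alpha}\le C/N. \tag{7}$$

*Proof of (a).* On $[-1,-\frac14]$ the weight $\Phi$ is bounded, so $Y\le C$ by (7) and $\|u\|_d\le K$. Integrating (6) gives $\int_{-1}^{-1/4}D\,dt\le C$. Since $\Phi\ge C^{-1}(1+|x|)^{-d}$, (a) follows.

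*Proof of (b).* Let $\eta\in(0,\frac12)$ be small. By (7), $Y(-1)\le C\varepsilon^2+C/N$. Choose $N$ and $\varepsilon$ so that this is at most $\eta$. As long as $Y\le2\eta$, (6) gives

$$Y\le\eta+C\eta^{1+1/d}\le\tfrac32\eta.$$

By continuity, $Y\le2\eta$ on $[-1,0)$.

The Gaussian is bounded by $C\Phi(\cdot,-1)$, and $\rho^{-d-1}\le C\tau^{-1+1/(4d)}\Phi$. Hence (T2) gives

$$|u(0,0)|\le CY(-1)^{1/2}+C\int_{-1}^0|t|^{-1+\frac1{4d}}\,Y(t)\,dt\le C\eta^{1/2}.$$

This is at most $1$ if $\eta=\eta(d,K)$ is small enough. ∎

After translation and rescaling, (b) says that a $K$-solution on $[t-r^2,t]$ satisfies

$$r^{1-\frac d2}\,\|u(t-r^2)\|_{L^2(B(x,Nr))}\le\varepsilon\quad\Longrightarrow\quad|u(x,t)|\le\frac1r. \tag{8}$$

We also need the standard fact, going back to Serrin [17], that a local bound on $u$ controls its derivatives. We include a proof.

**Lemma 2.** *If $u$ is a $K$-solution on $[-1,0]$ and $|u|\le1$ on $B_1\times[-1,0]$, then*

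$$|\nabla^ju(0,0)|+|\partial_t\nabla^ju(0,0)|\le C_j\quad\text{for all }j\ge0.$$

**Proof.** We show by induction on $m=0,\frac12,1,\dots$ that

$$\sup_{t_1\le t\le0}\|\chi u(t)\|_{H^m}\le C_{m,\chi,t_1}\quad\text{for all }\chi\in C_c^\infty(B_1),\ t_1\in(-1,0).$$

The case $m=0$ is clear. Assume the claim for $m$. Given $\chi$ and $t_1$, choose $t_0\in(-1,t_1)$ and $\zeta\in C_c^\infty(B_1)$ equal to $1$ near $\operatorname{supp}\chi$. In (T2), split

$$u\otimes u=\zeta u\otimes\zeta u+(1-\zeta^2)\,u\otimes u.$$

The linear term and the contribution of the second piece have all spatial derivatives bounded on $\operatorname{supp}\chi\times[t_1,0]$. This follows from the kernel bounds, Hölder's inequality and $\|u\|_d\le K$.

The first piece is bounded in $H^m$ on $[t_0,0]$, by the product inequality and the induction hypothesis. By Plancherel's theorem, $e^{\tau\Delta}\mathbb P\operatorname{div}$ maps $H^m$ to $H^{m+1/2}$ with norm at most $C\tau^{-3/4}$ for $\tau\le1$. This is integrable, so the claim holds for $m+\frac12$.

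Thus all spatial derivatives of $u(\cdot,0)$ are bounded on $B_{1/2}$. Since $\|p\|_{d/2}\le C$ and $-\Delta p=\partial_i\partial_j(u_iu_j)$, the same holds for $p(\cdot,0)$ on $B_{1/4}$. Equation (1) now bounds $\partial_t\nabla^ju(0,0)$. ∎

## 4. Backward uniqueness

Call a scalar or vector-valued function $w$ *regular* on a region if $\nabla^jw$ and $\partial_t\nabla^jw$ are continuous and bounded there for each $j\ge0$.

For $\lambda\ge0$ and $\frac12\le t\le1$, put

$$b(t)=\frac\lambda t\log\frac1t\ge0,\qquad \phi(x,t)=b(t)\,x_1-\frac{|x|^2}{8t}.$$

Double integrals in this section are over $\mathbb R^d\times[\frac12,1]$.

**Lemma 3.** *Let $w$ be regular on $\mathbb R^d\times[\frac12,1]$, with $w(\cdot,\frac12)=0$. There is a constant $C_w$, independent of $\lambda$, such that*

$$\frac12\iint e^{2\phi}\big(|w|^2+|\nabla w|^2\big)\le\iint e^{2\phi}\,|\partial_tw+\Delta w|^2+C_w(1+\lambda). \tag{9}$$

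**Proof.** We may assume that $w$ is scalar. Norms and inner products are those of $L^2(\mathbb R^d)$. Put $z=e^\phi w$. Its Gaussian decay justifies all integrations by parts. We have $e^\phi(\partial_tw+\Delta w)=Sz+Az$, where

$$Sz=\Delta z+Wz,\qquad W=|\nabla\phi|^2-\partial_t\phi,\qquad Az=\partial_tz-2\nabla\phi\cdot\nabla z-(\Delta\phi)z.$$

Let

$$E(t)=\langle Sz,z\rangle=\int\big(Wz^2-|\nabla z|^2\big)\,dx.$$

Since $\nabla^2\phi=-I/(4t)$, integration by parts gives

$$2\langle\Delta z,Az\rangle=-\frac d{dt}\|\nabla z\|^2+4\int\nabla^2\phi(\nabla z,\nabla z)\,dx=-\frac1t\,\frac d{dt}\big(t\|\nabla z\|^2\big).$$

Also $2zAz=\partial_t(z^2)-2\operatorname{div}(z^2\nabla\phi)$. Integrating this against $tW$ and adding $t$ times the previous identity, we get

$$2t\langle Sz,Az\rangle=(tE)'+\int Qz^2\,dx,\qquad Q=2\nabla\phi\cdot\nabla(tW)-\partial_t(tW). \tag{10}$$

Next, $e^\phi\nabla w=\nabla z-z\nabla\phi$ and $\Delta\phi=-d/(4t)$, so

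$$\|e^\phi\nabla w\|^2+\frac d{4t}\|z\|^2+E=\int\big(W+|\nabla\phi|^2\big)z^2\,dx. \tag{11}$$

We compare the integrands in (10) and (11). Using $\nabla\phi=be_1-x/(4t)$ and $b'=-b/t-\lambda/t^2$, we find

$$\begin{aligned}
|\nabla\phi|^2&=b^2-\frac b{2t}x_1+\frac{|x|^2}{16t^2},\\
W&=b^2+\Big(\frac b{2t}+\frac\lambda{t^2}\Big)x_1-\frac{|x|^2}{16t^2},\\
2\nabla\phi\cdot\nabla(tW)&=b^2+\frac{2\lambda b}t-\Big(\frac b{2t}+\frac\lambda{2t^2}\Big)x_1+\frac{|x|^2}{16t^2},\\
\partial_t(tW)&=-b^2-\frac{2\lambda b}t-\Big(\frac b{2t}+\frac{3\lambda}{2t^2}\Big)x_1+\frac{|x|^2}{16t^2}.
\end{aligned}$$

Therefore

$$Q-\big(W+|\nabla\phi|^2\big)=\frac{4\lambda b}t\ge0. \tag{12}$$

By the Cauchy–Schwarz inequality, $t\|Sz\|^2+E\ge-\|z\|^2/(4t)$. Together with (10)–(12), this gives

$$t\|Sz+Az\|^2\ge t\|Sz\|^2+2t\langle Sz,Az\rangle\ge(tE)'+\|e^\phi\nabla w\|^2+\frac{d-1}{4t}\|z\|^2.$$

Integrate over $[\frac12,1]$, using $t\le1$, $\frac{d-1}{4t}\ge\frac12$ and $E(\frac12)=0$. At $t=1$, the function $z=e^{-|x|^2/8}w$ does not depend on $\lambda$, and $W=\lambda x_1-|x|^2/16$. Hence $|E(1)|\le C_w(1+\lambda)$, and (9) follows. ∎

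The next lemma is the half-space theorem of [7], for regular functions.

**Lemma 4.** *Let $t_*<0$ and let $\omega$ be regular on $\{x_1>0\}\times[t_*,0]$. Suppose that, for some $M\ge1$,*

$$|\partial_t\omega-\Delta\omega|\le M\big(|\omega|+|\nabla\omega|\big). \tag{13}$$

*If $\omega(\cdot,0)=0$, then $\omega\equiv0$.*

**Proof.** Choose $0<r\le1/(4M)$ such that $|t_*|$ is an integer multiple of $r^2/2$. It suffices to prove that $\omega=0$ for $-r^2/2\le t\le0$, since the argument can then be repeated.

Fix $h>0$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-h/2]$ and $\chi=1$ on $[0,\infty)$. Put

$$w(x,t)=\chi(x_1)\,\omega\big(r(x+he_1),\,r^2(\tfrac12-t)\big),$$

extended by zero to $\mathbb R^d\times[\frac12,1]$. Lemma 3 applies to $w$.

Where $x_1>0$, (13) gives $|\partial_tw+\Delta w|^2\le\frac18(|w|^2+|\nabla w|^2)$. This part of the right side of (9) is absorbed by the left side. Where $x_1\le0$, the function $\partial_tw+\Delta w$ is bounded and $e^{2\phi}\le e^{-|x|^2/4}$. Hence

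$$\iint e^{2\phi}|w|^2\le C_w'(1+\lambda)\quad\text{for all }\lambda\ge0.$$

On each compact subset of $\{x_1>0\}\times[\frac12,1)$, the weight $e^{2\phi}$ grows exponentially in $\lambda$. So $w=0$ there. Continuity and the arbitrariness of $h$ finish the proof. ∎

## 5. The a priori bound

**Proposition 5.** *There is $F=F(d,K)$ such that $|u(0,0)|\le F$ for every $K$-solution $u$ on $[-1,0]$.*

**Proof.** Suppose not. For each $k\ge2$, take a $K$-solution $u_k$ on $[-1,0]$ with $|u_k(0,0)|\ge k^{2k+1}$. Rescaling by a factor $r\le1$ and restricting in time again gives a $K$-solution on $[-1,0]$. We do this twice, keeping the notation $u_k$.

**Step 1: choice of scale.** The $k$ annuli $\{k^{-2j-1}<|x|<k^{-2j+1}\}$, $1\le j\le k$, are disjoint. On one of them the integral of $|u_k(x,0)|^d$ is at most $K^d/k$. Rescale by the corresponding factor $r=k^{-2j}$.

Next take the time $s$ that Lemma 1(a) provides for the rescaled solution, and rescale by $r=\sqrt{-s}\in[\frac12,1]$. Now

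$$|u_k(0,0)|\ge\frac k2,\qquad\int_{2/k<|x|<k}|u_k(x,0)|^d\,dx\le\frac{K^d}k, \tag{14}$$

and $u_k(-1)$ is bounded in $H^1$ of every ball. By Rellich's theorem and Fatou's lemma, along a subsequence,

$$u_k(-1)\to g\ \text{ in }L^2_{\rm loc},\qquad g\in L^d(\mathbb R^d).$$

**Step 2: a bounded limit on a slab and a half-space.** By Hölder's inequality,

$$r^{1-\frac d2}\|g\|_{L^2(B(x,Nr))}\le C\|g\|_{L^d(B(x,Nr))}.$$

Since $|g|^d$ is integrable, the right side is small on small balls and on distant balls. Precisely, there are $\delta\in(0,\frac14)$ and $R>1$ such that it is at most $\varepsilon/2$ whenever $0<r\le1$ and either $r^2\le3\delta$ or $x_1\ge R-1$.

Apply (8) with $r^2=1+t\ge\delta$. On each bounded subset of

$$\Omega_0=\big(\mathbb R^d\times[-1+\delta,-1+3\delta]\big)\cup\big(\{x_1\ge R-1\}\times[-1+\delta,0]\big),$$

we obtain $|u_k|\le\delta^{-1/2}$ for all large $k$.

Put $t_*=-1+2\delta$ and

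$$\Omega=\big(\mathbb R^d\times[t_*,t_*+\delta]\big)\cup\big(\{x_1\ge R\}\times[t_*,0]\big).$$

If $(x,t)\in\Omega$, then $B(x,\sqrt\delta)\times[t-\delta,t]\subset\Omega_0$. By Lemma 2, translated and rescaled,

$$|\nabla^ju_k|+|\partial_t\nabla^ju_k|\le C_{j,\delta}$$

on each bounded subset of $\Omega$, for all large $k$. The constants $C_{j,\delta}$ do not depend on the subset.

By the Arzelà–Ascoli theorem, a subsequence of $u_k$ converges locally uniformly on $\Omega$, with all spatial derivatives, to a divergence-free field $v$. Each $\nabla^jv$ is continuous and bounded on $\Omega$. Fatou's lemma gives $v(t_*)\in L^d(\mathbb R^d)$, and (14) gives $v(x,0)=0$ for $x_1\ge R$.

Let $\omega_{ij}=\partial_iv_j-\partial_jv_i$. The vorticity equation for $u_k$ passes to the limit:

$$\partial_t\omega_{ij}-\Delta\omega_{ij}=-v\cdot\nabla\omega_{ij}-\omega_{lj}\,\partial_iv_l+\omega_{li}\,\partial_jv_l.$$

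Hence $\omega$ is regular on $\Omega$ and satisfies (13) there for some $M$. Also $\omega(x,0)=0$ for $x_1>R$.

**Step 3: a moving half-space.** Let $n>0$. Choose a smooth function $\gamma$ on $[t_*,0]$ with $\gamma(t_*)=-n$ and $\gamma(t)=R$ for $t\ge t_*+\delta/2$. The region $\{x_1>\gamma(t),\ t_*\le t\le0\}$ lies in $\Omega$. Therefore

$$\tilde\omega(x,t)=\omega\big(x+\gamma(t)e_1,\,t\big)$$

is regular on $\{x_1>0\}\times[t_*,0]$ and vanishes at $t=0$. The translation adds only the term $\gamma'(t)\,\partial_1\tilde\omega$ to the equation. So $\tilde\omega$ satisfies (13) with constant $M+\max|\gamma'|$.

By Lemma 4, $\tilde\omega\equiv0$. In particular, $\omega(x,t_*)=0$ for $x_1>-n$. Since $n$ is arbitrary, $\omega(\cdot,t_*)=0$ on all of $\mathbb R^d$.

**Step 4: contradiction.** At time $t_*$ we have $\Delta v_j=\partial_i\omega_{ij}=0$. A harmonic function in $L^d(\mathbb R^d)$ vanishes, so $v(t_*)=0$. Thus $u_k(t_*)\to0$ locally uniformly.

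Apply (8) at $(x,t)=(0,0)$ with $r^2=-t_*$. It gives $|u_k(0,0)|\le|t_*|^{-1/2}$ for large $k$, contradicting (14). ∎

## 6. Proof of the Theorem

By weak continuity in $L^2$, the bound $\|u(t)\|_d\le K$ holds for every $t\in[0,T)$. In particular, the datum $a$ lies in $L^2\cap L^d$. Let $U$ and $T^*$ be as in (T3). By (T4), $u=U$ on $[0,\min(T,T^*))$.

For $0<s<t<\min(T,T^*)$, the function $u$ is therefore a $K$-solution on $[s,t]$. Proposition 5, translated and rescaled, gives $\|u(t)\|_\infty\le F(t-s)^{-1/2}$. Letting $s\to0$ gives (2) for $t<\min(T,T^*)$.

If $T^*<T$, this contradicts the last assertion of (T3). So $T^*\ge T$. Hence $u$ is smooth and satisfies (2) on $(0,T)$.

Fix $t_1\in(0,T)$. By (T3), $u\in L^{d+2}(\mathbb R^d\times(0,t_1))$. By (2) and the energy inequality,

$$\int_{t_1}^T\!\!\int|u|^{d+2}\,dx\,dt\le F^d\,\|a\|_2^2\int_{t_1}^\infty t^{-d/2}\,dt<\infty.$$

Thus $u\in L^{d+2}(\mathbb R^d\times(0,T))$, and uniqueness follows from (T4). ∎

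## References

1. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
2. G. Prodi, Un teorema di unicità per le equazioni di Navier–Stokes, *Ann. Mat. Pura Appl.* 48 (1959), 173–182; J. Serrin, The initial value problem for the Navier–Stokes equations, in *Nonlinear Problems*, Univ. of Wisconsin Press, 1963, 69–98.
3. L. Caffarelli, R. Kohn, L. Nirenberg, Partial regularity of suitable weak solutions of the Navier–Stokes equations, *Comm. Pure Appl. Math.* 35 (1982), 771–831.
4. H. Dong, D. Du, The Navier–Stokes equations in the critical Lebesgue space, arXiv:0903.1461.
5. H. Dong, K. Wang, Interior and boundary regularity for the Navier–Stokes equations in the critical Lebesgue spaces, arXiv:1809.06712.
6. L. Escauriaza, C. Kenig, G. Ponce, L. Vega, Hardy's uncertainty principle, convexity and Schrödinger evolutions, *J. Eur. Math. Soc.* 10 (2008), 883–907.
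7. L. Escauriaza, G. Seregin, V. Šverák, $L_{3,\infty}$-solutions of the Navier–Stokes equations and backward uniqueness, *Russian Math. Surveys* 58 (2003), 211–250.
8. I. Gallagher, G. Koch, F. Planchon, A profile decomposition approach to the $L^\infty_t(L^3_x)$ Navier–Stokes regularity criterion, arXiv:1012.0145.
9. Y. Giga, Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier–Stokes system, *J. Differential Equations* 62 (1986), 186–212.
10. H. Jia, V. Šverák, Local-in-space estimates near initial time for weak solutions of the Navier–Stokes equations and forward self-similar solutions, *Invent. Math.* 196 (2014), 233–265.
11. K. Kang, H. Miura, T.-P. Tsai, An $\epsilon$-regularity criterion and estimates of the regular set for Navier–Stokes flows in terms of initial data, arXiv:2006.13145.
12. T. Kato, Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions, *Math. Z.* 187 (1984), 471–480.
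13. C. Kenig, G. Koch, An alternative approach to regularity for the Navier–Stokes equations in critical spaces, arXiv:0908.3349.
14. P. G. Lemarié-Rieusset, *Recent Developments in the Navier–Stokes Problem*, Chapman & Hall/CRC, 2002.
15. K. Masuda, Weak solutions of Navier–Stokes equations, *Tôhoku Math. J.* 36 (1984), 623–646.
16. S. Palasek, A minimum critical blowup rate for the high-dimensional Navier–Stokes equations, arXiv:2111.08991.
17. J. Serrin, On the interior regularity of weak solutions of the Navier–Stokes equations, *Arch. Rational Mech. Anal.* 9 (1962), 187–195.
18. E. M. Stein, Note on singular integrals, *Proc. Amer. Math. Soc.* 8 (1957), 250–254.
19. T. Tao, Quantitative bounds for critically bounded solutions to the Navier–Stokes equations, arXiv:1908.04958.
20. J. Wu, L. Zhang, Backward uniqueness for parabolic operators with variable coefficients in a half space, arXiv:1306.3322.
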